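\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\def\Q{{\sf Q}}
\def\P{{\sf P}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp vertex and edge expansion for all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend the isoperimetric inequalities of Harper and Margulis from the binary cube to every matroid. In the basis exchange graph of a matroid of rank $r$, a set containing a fraction $x\leq 1/2$ of the bases has vertex expansion at least $c\min\{1,\sqrt{\log(1/x)/r}\}$, and the product of its vertex and edge expansion is at least a universal constant. Both bounds are sharp up to the constant. As $r\to\infty$, neighborhoods of large sets grow at least as quickly as those of Hamming balls in $\{0,1\}^r$. The results hold, with weights, for every homogeneous distribution whose generating polynomial is log-concave.
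\end{abstract}

\section{Introduction}

Isoperimetry is one of the oldest ways to analyze a sampling algorithm. Edge expansion controls the mixing time of a Markov chain \cite{SJ89}, and the bound improves when small sets expand more \cite{LK99} or when the edges leaving a set are spread over many vertices \cite{KLM06,MP05}. Montenegro \cite{Mon05} arranged these bounds in a hierarchy governed by the discrete gradients $h_p^{\pm}$ of Houdr\'e and Tetali \cite{HT04}, which run from edge expansion at $p=1$ to vertex expansion at $p=\infty$.

The hard part is to determine how edges, vertices and set size interact in a given chain. On the cube $\{0,1\}^r$ this is classical. Harper \cite{Har66} showed that Hamming balls have the smallest neighborhoods, so a set of measure $x\leq1/2$ has vertex expansion $\Omega(\sqrt{\log(1/x)/r})$. Margulis \cite{Mar74} showed that vertex and edge expansion cannot both be small, and Talagrand \cite{Tal93} strengthened this to a bound on $h_2^+$. These proofs, like the treatment of the grid in \cite{Mon05}, depend on a product structure.

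A central example without such a structure is the exchange walk on the bases of a matroid. Mihail and Vazirani conjectured that its graph has edge expansion at least one. This was proved for balanced matroids by Feder and Mihail \cite{FM92}, and in general by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV24}. Cryan, Guo and Mousa \cite{CGM21} then obtained the optimal modified log-Sobolev inequality, and with it Gaussian concentration. For a set of measure $1/2$ in a matroid of rank $r$, the spectral gap gives vertex expansion of order $1/r$ only. Concentration shows that one of the first $O(\sqrt r)$ shells around the set has measure $\Omega(1/\sqrt r)$, but not that the first one does. The order $1/\sqrt r$ was obtained for uniform matroids by Christofides, Ellis and Keevash \cite{CEK13}. We are not aware of such a bound for general matroids, or even for spanning trees.

We prove three inequalities, valid for every matroid. First, Margulis' inequality holds: if $A$ contains at most half of the bases then
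$$
\#\{\text{boundary vertices of }A\}\cdot\#\{\text{edges leaving }A\}\geq c\,|A|^2 .
$$
Second, if $A$ contains a fraction $x\leq1/2$ of the bases then
$$
h_\infty^{\pm}(A)\geq c\,\min\Big\{1,\sqrt{\tfrac{\log(1/x)}{r}}\Big\},
$$
which is the profile of the cube. Third, for sets of size bounded below, the bases within $t$ exchanges of $A$ make up at least a fraction
$$
\xi\big(\xi^{-1}(x)+2t/\sqrt r\big)-o(1)
$$
of all bases, where $\xi$ is the normal distribution function. Hamming balls attain this bound, so the cube is asymptotically the worst matroid. We do not obtain a full analog of Talagrand's inequality. In fact its one-sided form is false for the exchange walk, and the two-sided form is left open.

There are proofs of such inequalities on product spaces which reveal a random point gradually and follow the conditional probability of $A$ \cite{BM00,EG22}. Revealing elements and reweighting them are also the basic moves of localization schemes for mixing \cite{CE22}. The difficulty for a matroid is that conditioning on one element changes the law of the others, in a way not known to be local, so the influence of an element need not be visible on the boundary of $A$. We avoid comparing the two. Instead we pass to a log-concave distribution which is extremal for the desired inequality, in the spirit of the approach of Fradelizi and Gu\'edon \cite{FG04} to the Lov\'asz--Simonovits localization lemma. Extremality gives a lower bound on the influence of each element separately, and we are free to ignore the few elements whose influence is large. For the remaining elements a Gaussian upper bound holds, with exactly the constant needed for a contradiction.

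Section \ref{sec:prelim} contains notation and known consequences of log-concavity. The Gaussian bound on influences is in Section \ref{sec:extremal}. The three inequalities are proved in Sections \ref{sec:margulis}, \ref{sec:small} and \ref{sec:cube}.

\section{Preliminaries} \label{sec:prelim}

Let $\pi$ be a probability distribution on the $r$-element subsets of a finite set $U$, with $r\geq1$ and support $K$. We call $\pi$ {\em log-concave} if the logarithm of its generating polynomial
$$
g_\pi(z)=\sum_{B\in K}\pi(B)\prod_{e\in B}z_e
$$
is concave on $(0,\infty)^U$. The uniform distribution on the bases of any matroid is log-concave \cite{AOV21,BH20}, and this is the only fact about matroids that the proofs use. From now on $\pi$ is an arbitrary log-concave distribution, and $c$ denotes a positive universal constant which may change from line to line.

The distance between $B,B'\in K$ is $d(B,B')=|B\setminus B'|$, and the {\em exchange graph} joins sets at distance one. For a matroid, $d$ is the distance in this graph. The {\em exchange walk} $\P$ deletes a uniformly chosen element of $B$ and then samples from $\pi$ conditioned to contain the other $r-1$ elements. It is reversible with respect to $\pi$.

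Write $x^{\#}=\min\{x,1-x\}$. For $A\subset K$ let $\partial A$ be the set of points of $A$ with a neighbor in $A^c=K\setminus A$. As in \cite{HT04,Mon05}, the {\em discrete gradients} are
$$
h_p^+(A)=\frac{\sum_{B\in A}\pi(B)\,\P(B,A^c)^{1/p}}{\pi(A)^{\#}},\qquad
h_\infty^+(A)=\frac{\pi(\partial A)}{\pi(A)^{\#}},\qquad h_p^-(A)=h_p^+(A^c).
$$
Both $h_1^+$ and $h_1^-$ equal the conductance $h_1(A)=\Q(A,A^c)/\pi(A)^{\#}$, where $\Q(A,A^c)=\sum_{B\in A}\pi(B)\P(B,A^c)$.

It is convenient to let each boundary edge be charged to either of its ends, as Khot, Minzer and Safra \cite{KMS18} do on the cube.

\begin{definition}
A {\em marking} for $A\subset K$ assigns a subset $\sigma(B)\subseteq B$ to each $B\in K$, in such a way that whenever $B\in A$ and $B'\in A^c$ are adjacent, either $B\setminus B'\subseteq\sigma(B)$ or $B'\setminus B\subseteq\sigma(B')$.
\end{definition}

Our extremal problems are posed over the following family.

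\begin{definition}
A {\em minor} is a pair $(S,\nu)$, where $S\subseteq U$ and $\nu$ is a log-concave distribution supported in $\{B\in K: B\supseteq S\}$. Its {\em rank} is $k=r-|S|$. Let $\nu_e=\nu(e\in B)$. An element $e$ is {\em free} if $e\notin S$ and $\nu_e>0$. For free $e$ let $\nu^e=\nu(\,\cdot\mid e\in B)$, and define the {\em influence} of $e$ on a function $F$ by $\Delta_eF=\E_{\nu^e}F-\E_\nu F$.
\end{definition}

Sums over $e$ run over the free elements unless stated otherwise, so $\sum\nu_e=k$. When a set $A$ is under discussion we abbreviate $\Delta_e=\Delta_e1_A$.

Log-concavity is preserved by rescaling a variable and by taking limits. Hence the minors form a compact set, and each free element gives two ways of moving in it:
\begin{itemize}
\item {\em tilting}: $(S,\,\nu+t(\nu^e-\nu))$ is a minor for all $t$ in a neighborhood of $0$;
\item {\em contraction}: $(S+e,\,\nu^e)$ is a minor, where $S+e=S\cup\{e\}$.
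\end{itemize}

A {\em linear function} is one of the form $\ell(B)=\sum_{e\in B}\ell_e$. It satisfies $\Cov_\nu(F,\ell)=\sum\nu_e\,\ell_e\,\Delta_eF$. The next two lemmas are essentially known \cite{ALOV24,CGM21,AJKPV22}. We include the short proofs because the exact constants matter.

\begin{lemma}\label{lem:basic}
In any minor $(S,\nu)$, for linear $\ell$ and arbitrary $F$,
\begin{equation}\label{eqn:var}
\Var_\nu\ell\leq\sum\nu_e\,\ell_e^2\qquad\text{and}\qquad \sum\nu_e\,(\Delta_eF)^2\leq\Var_\nu F .
\end{equation}
If $f\geq0$, $\E_\nu f=1$ and $y_e=\E_{\nu^e}f$, then $\sum\nu_ey_e=k$ and
\begin{equation}\label{eqn:ent}
\sum\nu_e\,y_e\log y_e\leq\E_\nu\, f\log f .
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $\log g_\nu$ at $(1,\ldots,1)$ is the covariance matrix of the indicators $1_{e\in B}$ minus the diagonal matrix of the $\nu_e$. Elements which are not free have constant indicators, so the first inequality follows. For the second take $\ell_e=\Delta_eF$ and apply Cauchy--Schwarz to $\Cov_\nu(F,\ell)$.

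Every $B$ in the support has $k$ free elements, so $\sum\nu_ey_e=k$. Let $z>0$ have $z_e=1$ for the elements which are not free. The variational formula for entropy and then concavity give
$$
\sum\nu_ey_e\log z_e\leq\E_\nu f\log f+\log g_\nu(z)\leq\E_\nu f\log f+\sum\nu_e(z_e-1).
$$
Let $z_e\to y_e$.
\end{proof}

\begin{lemma}\label{lem:known}
Let $(S,\nu)$ be a minor of rank $k\geq1$.
\begin{enumerate}
\item[(a)] If $\sigma$ is a marking for $A$ then $\E_\nu|\sigma(B)\setminus S|\geq\nu(A)\,\nu(A^c)$.
\item[(b)] If $d(A,A')\geq t$ then $\displaystyle \frac{2t}{\sqrt k}\leq\sqrt{2\log\frac1{\nu(A)}}+\sqrt{2\log\frac1{\nu(A')}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on a uniformly chosen element of $B\setminus S$ gives $k\Var_\nu F=\sum\nu_e\Var_{\nu^e}F+\sum\nu_e(\Delta_eF)^2$, and similarly for entropy. So by Lemma \ref{lem:basic},
\begin{equation}\label{eqn:tensor}
(k-1)\Var_\nu F\leq\sum\nu_e\Var_{\nu^e}F,\qquad (k-1)\Ent_\nu f\leq\sum\nu_e\Ent_{\nu^e}f .
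\end{equation}

When $k=1$ any two points in the support of $\nu$ are adjacent. Then either every such point of $A$ or every such point of $A^c$ has a mark outside $S$, which gives (a). The general case follows by induction from (\ref{eqn:tensor}), because $\sum_{e\in B\setminus S}|\sigma(B)\setminus(S+e)|=(k-1)\,|\sigma(B)\setminus S|$.

For (b) let $F=d(\cdot,A)$. When $k=1$ the range of $F$ has length at most one, so $\Ent_\nu e^{\beta F}\leq(\beta^2/8)\,\E_\nu e^{\beta F}$ (see \cite[Section 6.1]{BLM13}). By (\ref{eqn:tensor}) and induction, the same holds in rank $k$ with the constant $k\beta^2/8$. Herbst's argument now bounds each tail of $F-\E_\nu F$ at distance $u$ by $e^{-2u^2/k}$. Since $F=0$ on $A$ and $F\geq t$ on $A'$, this gives (b).
\end{proof}

Finally, $Z$ is a standard normal variable, $\xi$ is its distribution function, and $I=\xi'\circ\xi^{-1}$ is the Gaussian isoperimetric function. It is concave on $[0,1]$, symmetric about $1/2$, and vanishes at $0$ and $1$. It satisfies
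$$
I'=-\xi^{-1},\qquad I''=-1/I,\qquad I(x)\geq x^{\#}/2,\qquad I(x)\sim x\sqrt{2\log(1/x)}\ \text{ as }x\to0 .
$$

\section{Extremal Minors and Small Influences} \label{sec:extremal}

By (\ref{eqn:var}) the weighted sum of squared influences on a set of measure $x$ is at most $x(1-x)$. The aim of this section is to improve that to $I(x)^2$ when only small influences are counted.

\begin{theorem}\label{thm:level}
Let $(S,\nu)$ be a minor, $0<\nu(A)<1$ and $0<h\leq1$. Then
$$
\Big(\sum_{e:\,|\Delta_e|\leq h}\nu_e\,\Delta_e^2\Big)^{1/2}\leq I(\nu(A))+6\,h^{1/9}.
$$
\end{theorem}

On the cube a bound of this kind follows from the central limit theorem \cite{KKMO07}. In our setting we use a one-sided substitute. Its proof is Lindeberg's replacement argument, applied to a single well chosen element of an extremal minor.

\begin{lemma}\label{lem:gauss}
Let $\varphi$ be convex and four times continuously differentiable, with $|\varphi''|,|\varphi'''|,|\varphi''''|\leq\Lambda$ for some $\Lambda>0$. Let $0<\delta\leq1$, let $\ell$ be linear with all $|\ell_e|\leq\delta$, and put $V=\sum_{e\in U}\pi_e\ell_e^2$. Then
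$$
\E_\pi\,\varphi(\ell)\leq\E\,\varphi\big(\E_\pi\ell+\sqrt V\,Z\big)+5\Lambda\sqrt\delta\;V .
$$
\end{lemma}

\begin{proof}
Let $u(m,v)=\E\,\varphi(m+\sqrt v\,Z)$ for $v\geq0$. Then $u_v=u_{mm}/2$, and
$$
0\leq u_{mm}\leq\Lambda,\qquad|u_{mmm}|\leq\Lambda,\qquad|u_{mv}|\leq\Lambda/2,\qquad|u_{vv}|\leq\Lambda/4 .
$$
Put $\epsilon=5\Lambda\sqrt\delta$ and $q_S(B)=\sum_{e\in B\setminus S}\ell_e^2$. For a minor $(S,\nu)$ define
$$
m=\E_\nu\ell,\qquad v=\E_\nu q_S=\sum\nu_e\ell_e^2,\qquad D(S,\nu)=\E_\nu\varphi(\ell)-u(m,v)-\epsilon v .
$$
Choose a minor maximizing $D$. If it has $v=0$ then $\ell$ is constant on the support of $\nu$, the maximum is $0$, and $D(\emptyset,\pi)\leq0$ as required. So suppose $v>0$.

Applying (\ref{eqn:var}) to the linear functions $\ell$ and $q_S$ gives
$$
\sum\nu_e\big((\Delta_e\ell)^2+\delta^{-1}(\Delta_eq_S)^2\big)\leq(1+\delta)\sum\nu_e\ell_e^2 .
$$
Hence there is a free $e$ with $\ell_e\neq0$ for which $a=\Delta_e\ell$ and $b=\Delta_eq_S$ satisfy $a^2+b^2/\delta\leq(1+\delta)\ell_e^2$.

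The derivative of $D$ under tilting by $e$ vanishes, so $\Delta_e\varphi(\ell)=u_ma+(u_v+\epsilon)b$. Contracting $e$ changes $(m,v)$ to $(m+a,v+b')$, where $b'=b-\ell_e^2$. Therefore
$$
D(S+e,\nu^e)-D(S,\nu)=(u_v+\epsilon)\,\ell_e^2-R,
$$
where, by Taylor's theorem,
\begin{eqnarray*}
R&=&u(m+a,v+b')-u(m,v)-u_ma-u_vb'\\
&\leq& u_v\,a^2+\Lambda\Big(\frac{|a|^3}{6}+\frac{|ab'|}{2}+\frac{b'^2}{8}\Big).
\end{eqnarray*}
We have $a^2\leq(1+\delta)\ell_e^2$ and $|b'|\leq(1+\sqrt2)\sqrt\delta\,|\ell_e|$, so $R\leq(u_v+4\Lambda\sqrt\delta)\,\ell_e^2$. The contraction thus increases $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Let $W$ be the sum in the theorem, $x=\nu(A)$ and $\tau=h^{1/9}$. We may assume $\sqrt W\geq\tau$. Set $\ell_e=\Delta_e/\sqrt W$ for the elements in the sum, and $\ell_e=0$ for all others. Then $\sum\nu_e\ell_e^2=1$ and $|\ell_e|\leq\tau^8$. With $X=\ell-\E_\nu\ell$ and $z=\xi^{-1}(1-x)$,
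$$
\sqrt W=\E_\nu[1_A\,X]\leq\E_\nu(X-z)^++zx .
$$
The convex function $y\mapsto\E(y+\tau Z)^+$ lies between $y^+$ and $y^++\tau$, and its derivatives of orders two to four are at most $\tau^{-3}$ in absolute value. Apply Lemma \ref{lem:gauss} to a translate of it, with $\nu$ in place of $\pi$ and $\delta=\tau^8$. This gives $\E_\nu(X-z)^+\leq\E(Z-z)^++6\tau$. Finally, $\E(Z-z)^++zx=I(x)$.
\end{proof}

The same pair of moves is used in the next two sections, in the following form.

\begin{lemma}\label{lem:moves}
Fix $A\subset K$, and for each $S$ fix functions $F_S$ on $K$ and $\psi_S$ on $[0,1]$. Suppose that $\E_\nu F_S\geq\rho\,\psi_S(\nu(A))$ for all minors. Suppose equality holds at a minor $(S,\nu)$ with $x=\nu(A)\in(0,1)$, and $\psi_S$ is differentiable at $x$. Then every free element of that minor satisfies
$$
\E_{\nu^e}F_S=\rho\,\big(\psi_S(x)+\psi_S'(x)\Delta_e\big)\qquad\text{and}\qquad
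\E_{\nu^e}F_{S+e}\geq\rho\,\psi_{S+e}(x+\Delta_e).
$$
\end{lemma}

\begin{proof}
The difference of the two sides is minimized at $(S,\nu)$, so its derivative under tilting is zero. This is the first relation. The second is the hypothesis at the contraction.
\end{proof}

\section{Vertex and Edge Expansion} \label{sec:margulis}

We now prove the extension of Margulis' inequality. Neither the rank nor the size of the ground set appears in it.

\begin{theorem}\label{thm:margulis}
If $\pi$ is log-concave and $\sigma$ is a marking for $A\subset K$ then
$$
\pi\big(\sigma(B)\neq\emptyset\big)\cdot\E_\pi|\sigma(B)|\ \geq\ c\,\big(\pi(A)^{\#}\big)^2 .
$$
\end{theorem}

Different markings give the statements for the graph and for the walk.

\begin{corollary}\label{cor:margulis}
If $A$ contains at most half of the bases of a matroid, and $e(A,A^c)$ edges of the exchange graph leave $A$, then
$$
\min\{|\partial A|,\,|\partial (A^c)|\}\cdot e(A,A^c)\geq c\,|A|^2 .
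$$
For the exchange walk of any log-concave $\pi$, and any $A$ with $0<\pi(A)<1$,
$$
h_1(A)\,\big(h_\infty^+(A)+h_\infty^-(A)\big)\geq c/r .
$$
\end{corollary}

\begin{proof}
For the first claim, mark every boundary edge at its end in $A$, or every boundary edge at its end in $A^c$. For the second, given a set $T$ of size $r-1$ let $a_T$ and $b_T$ be the masses of its supersets in $A$ and in $A^c$. If both are positive, mark the element $B\setminus T$ in every superset $B$ on the lighter side. All marked points lie in $\partial A\cup\partial(A^c)$, and
$$
\E_\pi|\sigma|=\sum_T\min\{a_T,b_T\}\leq2\sum_T\frac{a_Tb_T}{a_T+b_T}=2r\,\Q(A,A^c),
$$
where $T$ ranges over the sets with $a_T+b_T>0$.
\end{proof}

\begin{example}\label{ex:cube}
The cube $\{0,1\}^r$ is the exchange graph of the matroid made of $r$ parallel pairs. For odd $m\leq r$ let $A$ be the majority event on the first $m$ coordinates. Then $h_\infty^\pm(A)$ is of order $1/\sqrt m$ and $h_1(A)$ is of order $\sqrt m/r$. So the corollary is sharp along the whole range of vertex expansions from $1/\sqrt r$ to $1$.
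\end{example}

Since $(h_2^\pm)^2\leq h_1h_\infty^\pm$, one might hope for the stronger bound $h_2^+\geq c/\sqrt r$ which holds on the cube. This already fails for spanning trees.

\begin{example}
Join two vertices by three parallel edges $e_1,e_2,e_3$ and by $m\geq2$ internally disjoint paths of length $m^2$, so that $r\sim m^3$. A spanning tree contains exactly one of these $m+3$ routes. Let $A$ be the set of trees avoiding $e_1$ and $e_2$, so $\pi(A)=(m+1)/(3m+1)\leq1/2$. To leave $A$ the walk must delete an edge of the route, and then choose $e_1$ or $e_2$ among $m+3$ candidates. Thus $\P(B,A^c)=2/(r(m+3))$ when the route is $e_3$. It is $m^2$ times larger when the route is a path, which is the case for a fraction $1/(m+1)$ of $A$. Hence
$$
h_2^+(A)=\frac{2m}{m+1}\sqrt{\frac{2}{r(m+3)}}=O(r^{-2/3}).
$$
We do not know whether $h_2^++h_2^-\geq c/\sqrt r$ for every matroid.
\end{example}

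The idea of the proof is a comparison of two rates. Contracting elements removes marks, which decreases the square root of the left side of Theorem \ref{thm:margulis} at rate $1/2$. By Theorem \ref{thm:level} and the identity $I''=-1/I$, contracting elements of small influence decreases $I(\nu(A))$ at a rate of at most about $1/2$. We perturb $I$ to make room for the error terms.

\begin{proof}[Proof of Theorem \ref{thm:margulis}]
Assume $0<\pi(A)<1$, let $C=\{B:\sigma(B)\neq\emptyset\}$, and fix $\epsilon>0$. Let $\theta_0\leq1/500$ be a universal constant, small enough for the estimates below. For $\theta\in(0,\theta_0]$ put $\lambda=\theta^{-100}$ and $s=I(\theta)/\theta$, and define
\begin{eqnarray*}
F_S(B)&=&\lambda\,(1_C(B)+\epsilon)+\lambda^{-1}\,|\sigma(B)\setminus S|,\\
\Psi_1(x,\theta)&=&(1+500\,\theta)\,I(x)-\theta\sqrt{I(x)},\\
\Psi_2(x,\theta)&=&\tfrac12\min\{I(x),\,s\,x^{\#}\}.
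\end{eqnarray*}
The function $\Psi=\max\{\Psi_1,\Psi_2\}$ is continuous, vanishes at $x=0$ and $x=1$, and satisfies $x^{\#}/4\leq\Psi\leq1$. Let
$$
\rho=\min\ \frac{\E_\nu F_S}{\Psi(\nu(A),\theta)},
$$
taken over $\theta\in(0,\theta_0]$ and over minors with $0<\nu(A)<1$. Since $F_S\geq\epsilon\theta^{-100}$, the minimum is attained and is positive. Fix a minimizer $(S,\nu,\theta)$ and write $x=\nu(A)$.

We claim that $\theta=\theta_0$. Suppose for the moment that this is so. As $\Psi_1\leq0$ near $0$ and $1$, the function $\Psi(x,\theta_0)$ is at most a universal multiple of $x(1-x)$. Lemma \ref{lem:known}(a) then shows that $\rho\geq c$. Evaluating the ratio at the minor $(\emptyset,\pi)$ and letting $\epsilon\to0$ gives
$$
\lambda\,\pi(C)+\lambda^{-1}\,\E_\pi|\sigma|\geq c\,\pi(A)^{\#}\qquad\text{for all }\lambda\geq\theta_0^{-100}.
$$
Here $\E_\pi|\sigma|\geq\pi(C)>0$, so we may take $\lambda=\theta_0^{-100}\sqrt{\E_\pi|\sigma|/\pi(C)}$, and the theorem follows.

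To prove the claim, suppose that $\theta<\theta_0$. We first locate the minimizer, writing $I$ for $I(x)$.

\smallskip
{\em Case 1: $\Psi_1>\Psi_2$ at $(x,\theta)$.} Let $\psi=\Psi_1$. Since $\psi>0$ we have $\sqrt I\geq\theta/2$, and so $x^{\#}\geq\theta^3$. By concavity and the asymptotics of $I$ at zero, $I/x^{\#}\leq I(\theta^3)/\theta^3\leq2s$. Hence $\psi\geq\Psi_2\geq I/4$ at $(x,\theta)$.

\smallskip
{\em Case 2: $\Psi_1\leq\Psi_2$ at $(x,\theta)$.} Let $\psi=\Psi_2$. From $\Psi_1\leq I/2$ we get $I\leq4\theta^2$, and so $x^{\#}\leq8\theta^2$. By concavity of $I$ we have $\psi(y,\theta)=s\,y^{\#}/2$ whenever $y^{\#}\leq\theta$.

\smallskip
In both cases $\psi$ is smooth near $(x,\theta)$. Moreover the inequality $\E F\geq\rho\,\psi$ holds for all minors and all values of the parameter, with equality at the minimizer. For free $e$ set
$$
\gamma_e=\frac{\nu^e\big(e\in\sigma(B)\big)}{\lambda\rho}.
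$$
The equality at the minimizer and stationarity in $\theta$ say that
$$
\lambda(\nu(C)+\epsilon)+\rho\sum\nu_e\gamma_e=\rho\,\psi,\qquad
\lambda(\nu(C)+\epsilon)-\rho\sum\nu_e\gamma_e=-\rho\,\frac{\theta\psi_\theta}{100}.
$$
Subtracting,
\begin{equation}\label{eqn:total}
2\sum\nu_e\gamma_e=\psi+\frac{\theta\psi_\theta}{100}.
\end{equation}
Next, $\E_{\nu^e}F_{S+e}=\E_{\nu^e}F_S-\rho\gamma_e$ and $\E_{\nu^e}F_S\geq\lambda\,\nu^e(C)\geq\lambda^2\rho\,\gamma_e$. Lemma \ref{lem:moves} therefore gives two bounds,
$$
\gamma_e\leq\psi+\psi_x\Delta_e-\psi(x+\Delta_e,\theta)\qquad\text{and}\qquad
\gamma_e\leq\lambda^{-2}\,(\psi+|\psi_x|).
$$
Put $h=\theta^{90}$. We use the first bound when $|\Delta_e|\leq h$. We use the second for the other elements, whose weights $\nu_e$ sum to at most $x^{\#}/h^2$ by (\ref{eqn:var}). Together with (\ref{eqn:total}) and Theorem \ref{thm:level} this gives
\begin{equation}\label{eqn:master}
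\psi+\frac{\theta\psi_\theta}{100}\ \leq\ \kappa\,(I+6\theta^{10})^2+2\,\theta^{20}\,x^{\#}\,(\psi+|\psi_x|),
\end{equation}
where $\kappa$ is the supremum of $(-\psi_{xx}(y,\theta))^+$ over $y\in(0,1)$ with $|y-x|\leq h$.

In Case 2 we have $x^{\#}+h<\theta$, so $\kappa=0$ and the right side of (\ref{eqn:master}) is at most $2\theta^{20}s\,x^{\#}$. Since $\theta\,ds/d\theta=I'(\theta)-s\geq-s$, the left side is at least $0.49\,s\,x^{\#}$. This is a contradiction.

In Case 1, with $z=\xi^{-1}(x)$,
$$
\psi_{xx}=-\frac{1+500\,\theta}{I}+\theta\,\frac{2+z^2}{4\,I^{3/2}}.
$$
For $|y-x|\leq h$ we have $y^{\#}\geq x^{\#}/2$, so $I(y)\geq\theta^2/8$ and $|\xi^{-1}(y)|=O(\sqrt{\log(1/\theta)})$. On this interval the first three derivatives of $\psi(\cdot,\theta)$ are thus $O(\theta^{-4}\log^{3/2}(1/\theta))$, and so are at most $\theta^{-5}$ in absolute value. In particular $\kappa\leq(-\psi_{xx})^++\theta^{85}$, and (\ref{eqn:master}) implies
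\begin{equation}\label{eqn:contra}
\psi+\frac{\theta\psi_\theta}{100}\leq(-I^2\psi_{xx})^++\theta^4 .
\end{equation}
On the one hand, $\theta\sqrt I\leq2I$, so
$$
\psi+\frac{\theta\psi_\theta}{100}\geq\frac I4-\frac{I}{50}\geq\frac{\theta^2}{20}.
$$
On the other hand, direct substitution gives
$$
\psi+\frac{\theta\psi_\theta}{100}+I^2\psi_{xx}=\theta\sqrt I\,\Big(5\sqrt I+\frac{z^2}4-0.51\Big)\geq\frac{\theta^2}{5},
$$
because $5\sqrt I\geq1$ when $|z|\leq2$. Whatever the sign of $\psi_{xx}$, one of these two estimates contradicts (\ref{eqn:contra}). This proves the claim.
\end{proof}

\section{Small Sets} \label{sec:small}

The third ingredient in \cite{Mon05}, after edges and vertices, is set size. Call $C\subseteq K$ a {\em cover} for $A$ if it contains at least one end of every edge between $A$ and $A^c$. Both $\partial A$ and $\partial(A^c)$ are covers.

\begin{theorem}\label{thm:harper}
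If $\pi$ is log-concave, $0<x=\pi(A)\leq1/2$ and $C$ is a cover for $A$, then
$$
\pi(C)\geq c\,x\,\min\Big\{1,\sqrt{\tfrac{\log(1/x)}r}\Big\}.
$$
In particular $h_\infty^\pm(A)\geq c\,\min\{1,\sqrt{\log(1/x)/r}\}$.
\end{theorem}

Hamming balls in the cube show that the square root cannot be improved, and the minimum with $1$ is needed because $h_\infty^+\leq1$.

The theorem also gives local lower bounds on distributions, which concentration does not provide. If $F$ is integer valued and changes by at most one in an exchange, then $\{F=m\}$ is a cover for $\{F\leq m\}$. Hence
$$
\pi(F=m)\geq c\,\pi(F\leq m)^{\#}/\sqrt r\qquad\text{for every }m .
$$

\begin{proof}
Let $(S,\nu)$ be a minor of rank $k\geq1$. On the support of $\nu$ we obtain a marking by setting $\sigma(B)=B\setminus S$ for $B\in C$ and $\sigma(B)=\emptyset$ otherwise. Theorem \ref{thm:margulis}, applied to $\nu$, gives
\begin{equation}\label{eqn:cheeger}
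\nu(C)\geq c\,\nu(A)^{\#}/\sqrt k .
\end{equation}
It remains to gain the logarithm.

Let $w(u)=\sqrt u\,(3-u)/2$ for $0\leq u\leq1$, and $w(u)=1$ for $u\geq1$. This function is continuously differentiable on $(0,\infty)$ and lies between $\min\{1,\sqrt u\}$ and $\min\{1,\frac32\sqrt u\}$. It satisfies $0\leq w'(u)\leq\frac34u^{-1/2}$, and $|w''(u)|\leq\frac34u^{-3/2}$ for $u\neq1$. Define
$$
\psi_k(p)=p^{\#}\Big(w\Big(\frac{\log(1/p)}{k}\Big)+\frac1{\sqrt k}\Big)\quad\text{for }0<p<1,\qquad \psi_k(0)=\psi_k(1)=0,
$$
and let $\psi_0=0$. Fix $\epsilon>0$ and choose a minor $(S,\nu)$ with $0<\nu(A)<1$ which minimizes
$$
\rho=\frac{\nu(C)+\epsilon}{\psi_k(\nu(A))},
$$
where $k\geq1$ is its rank. It suffices to show that $\rho\geq c$.

Write $p=\nu(A)$, $L=\log(1/p)$ and $u=L/k$. If $k=1$ or $L\leq120^2$, then $\psi_k(p)=O(p^{\#}/\sqrt k)$ and (\ref{eqn:cheeger}) gives $\rho\geq c$. We show that the remaining case, $k\geq2$ and $L>120^2$, cannot occur.

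For a free element $e$ let $y=y_e=\nu^e(A)/p$. Lemma \ref{lem:moves} with $F_S=1_C+\epsilon$ shows that
\begin{equation}\label{eqn:tangent}
\psi_k(p)+\psi_k'(p)\,p\,(y-1)=p\,\Big(y\,\big(w(u)+k^{-1/2}\big)-\frac{w'(u)}k\,(y-1)\Big)
\end{equation}
is strictly positive and is at least $\psi_{k-1}(py)$. If $0<py\leq1/2$, then dividing by $py$ and writing $u'=(L-\log y)/(k-1)$ gives
\begin{equation}\label{eqn:step}
w(u')-w(u)+\frac{w'(u)}k\Big(1-\frac1y\Big)\ \leq\ \frac1{\sqrt k}-\frac1{\sqrt{k-1}}\ \leq\ -\frac1{2k^{3/2}} .
\end{equation}

First suppose $u\geq1$, so that $w'(u)=0$. Since $\sum\nu_ey_e=\sum\nu_e$, some element has $y\leq1$, and $y>0$ because (\ref{eqn:tangent}) is positive. Then $u'\geq1$ and the left side of (\ref{eqn:step}) is zero, a contradiction.

Now suppose $u<1$, so that $k>L$. By (\ref{eqn:ent}) with $f=1_A/p$,
$$
\sum\nu_e\,(y_e\log y_e-y_e+1)\leq L=u\sum\nu_ey_e .
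$$
So some element has $y\log y-y+1\leq uy$. For it $y>0$, and $t=\log y$ satisfies
$$
t-1+e^{-t}\leq u<1 .
$$
This forces $|t|<2$, and hence $py\leq1/2$. On that range $t-1+e^{-t}\geq t^2/4$, so $|t|\leq2\sqrt u$ and
$$
|u'-u|=\frac{|u-t|}{k-1}\leq\frac{6\sqrt u}{k}=\frac{6u}{\sqrt{kL}}\leq\frac u2 .
$$
On $[u/2,\infty)$ the derivative $w'$ has Lipschitz constant at most $3u^{-3/2}$. Using also $1-1/y\geq t-u$, the left side of (\ref{eqn:step}) is at least
$$
w'(u)\,\frac{u-t}{k(k-1)}-\frac{54}{k^2\sqrt u}\ \geq\ -\frac{60}{k^2\sqrt u}=-\frac{60}{k^{3/2}\sqrt L}.
$$
As $L>120^2$, this contradicts (\ref{eqn:step}).
\end{proof}

\section{Comparison with the Cube} \label{sec:cube}

The universal constants obtained so far are very small. For neighborhoods of radius comparable to $\sqrt r$, however, the method gives the exact constant. Let $A_t=\{B\in K: d(B,A)\leq t\}$.

\begin{theorem}\label{thm:cube}
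For every $\epsilon>0$ there is an $r_0$ with the following property. If $\pi$ is log-concave with $r\geq r_0$, then for all $A\subset K$ with $\pi(A)\geq\epsilon$ and all $t\geq0$,
$$
\pi(A_t)\geq\xi\Big(\xi^{-1}(\pi(A))+\frac{2t}{\sqrt r}\Big)-\epsilon .
$$
\end{theorem}

By the central limit theorem, Hamming balls in the cube of Example \ref{ex:cube} give equality in the limit. In particular the constant $2$ cannot be increased.

\begin{proof}
Let $A'=K\setminus A_t$. We may assume $\pi(A')\geq\epsilon$, as otherwise there is nothing to prove. We will choose $\zeta\in(0,1/2)$ small in terms of $\epsilon$, then $\delta\in(0,1)$ small in terms of $\zeta$, and then $r$ large. All error terms below depend only on $\epsilon,\zeta,\delta$ and $r$.

Consider minors of rank $k\geq k_0=\lceil\delta r\rceil$ in which $A$ and $A'$ both have positive measure, and define
$$
a=(1-\zeta)\nu(A),\quad a'=(1-\zeta)\nu(A'),\quad z=-\xi^{-1}(a),\quad z'=-\xi^{-1}(a'),
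$$
$$
D(S,\nu)=\sqrt{k/r}\;(z+z')+\zeta\,k/r .
$$
Here $z+z'>0$ because $a+a'<1$, and $z,z'\geq-R$ where $R=\xi^{-1}(1-\zeta)$. So $D$ tends to infinity as $a$ or $a'$ tends to zero, and it has a minimizer $(S,\nu)$. Comparison with $(\emptyset,\pi)$ shows that at the minimizer $z$ and $z'$ are bounded in terms of $\epsilon,\zeta,\delta$.

We claim that the minimizer has rank $k_0$ once $r$ is large. Suppose $k>k_0$, and let $h=k^{-1/4}$. By (\ref{eqn:var}) the free elements with $|\Delta_e1_A|\leq h$ have total weight at least $k-\sqrt k$. By Theorem \ref{thm:level} one of them satisfies
$$
(\Delta_e1_A)^2\leq\frac{\big(I(\nu(A))+6h^{1/9}\big)^2}{k-\sqrt k}.
$$
For this element put
$$
\alpha=\frac{(1-\zeta)\,\Delta_e1_A}{I(a)},\qquad\alpha'=\frac{(1-\zeta)\,\Delta_e1_{A'}}{I(a')}.
$$
Concavity gives $(1-\zeta)I(\nu(A))\leq I(a)$, and $I(a)$ is bounded below, so $\alpha^2\leq(1+o(1))/k$. The derivative of $D$ under tilting by $e$ vanishes, so $\alpha'=-\alpha$.

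Now $(\xi^{-1})'=1/I$ and $(\xi^{-1})''=\xi^{-1}/I^2$. Contracting $e$ therefore changes $z$ to $z-\alpha+z\alpha^2/2+O(|\alpha|^3)$, and likewise for $z'$. The first order terms cancel in the sum, and so
\begin{eqnarray*}
D(S+e,\nu^e)&=&\sqrt{\frac{k-1}{r}}\;(z+z')\Big(1+\frac{\alpha^2}2\Big)+\zeta\,\frac{k-1}r+O(r^{-3/2})\\
&\leq& D(S,\nu)-\frac\zeta r+o(1/r).
\end{eqnarray*}
This contradicts minimality, and the claim follows.

For $z\geq0$ we have $\xi(-z)\geq\xi'(z+1)\geq e^{-(z+2)^2/2}$. It follows that
$$
\sqrt{2\log(1/\nu(A))}\leq\sqrt{2\log(1/a)}\leq z^++2\leq z+R+2,
$$
and similarly for $A'$. Lemma \ref{lem:known}(b) now gives $2t/\sqrt{k_0}\leq z+z'+2R+4$ at the minimizer, whence
$$
D(\emptyset,\pi)\geq D(S,\nu)\geq\frac{2t}{\sqrt r}-(2R+4)\sqrt{k_0/r}.
$$
Both $\pi(A)$ and $\pi(A')$ lie in $[\epsilon,1-\epsilon]$, so we can choose $\zeta$ with
$$
D(\emptyset,\pi)\leq\xi^{-1}(\pi(A_t))-\xi^{-1}(\pi(A))+\epsilon/2 .
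$$
Then choose $\delta$ so that $(2R+4)\sqrt{k_0/r}\leq\epsilon/2$ for large $r$. This gives $\xi^{-1}(\pi(A_t))\geq\xi^{-1}(\pi(A))+2t/\sqrt r-\epsilon$, and the theorem follows because $\xi'\leq1$.
\end{proof}

\end{document}
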